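# A short construction of stationary solutions for the damped Navier–Stokes equations on $\mathbb R^d$ with rough multiplicative noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brzeźniak and Ferrario proved that the stochastic damped Navier–Stokes equations have an invariant measure on $\mathbb R^2$ and a stationary martingale solution on $\mathbb R^3$, for noise too rough for Itô's formula in the energy space. We give a short proof of both theorems. It uses one approximation, one energy inequality and one weak limit in a Polish space, the same in both dimensions. It also gives moments of all orders, and it produces stationary solutions without any Lipschitz condition on the noise.

## 1. The result

### Setting

Let $d\in\{2,3\}$, $\nu,\gamma>0$ and $0<g<1$. We study
$$
dv+[Lv+B(v,v)]\,dt=f\,dt+G(v)\,dw,\qquad L=\gamma-\nu\Delta. \tag{1}
$$

Put $J=(1-\Delta)^{1/2}$. Let $H^\sigma$ be the space of divergence-free fields on $\mathbb R^d$ with $\|u\|_\sigma=\|J^\sigma u\|_{L^2}<\infty$. Write $H=H^0$, $|\cdot|=\|\cdot\|_0$, and $(\cdot,\cdot)$ for the $L^2$ pairing. The nonlinearity is defined by $(B(u,v),\phi)=-\int v\cdot(u\cdot\nabla)\phi$. It satisfies
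$$
\|B(u,v)\|_{-1}\le\|u\|_{L^4}\|v\|_{L^4},\qquad\text{and}\qquad (B(u,v),v)=0\ \text{ for }u,v\in H^1. \tag{2}
$$

The process $w$ is a cylindrical Wiener process on a separable Hilbert space $Y$. Let $\mathcal R(X)$ denote the $\gamma$-radonifying operators $Y\to X$. These are the Hilbert–Schmidt operators when $X$ is a Hilbert space. We consider the following hypotheses.

- **(G1)** $G$ maps $H$ into a bounded subset of $\mathcal R(H^{-g})$.
- **(G2)** $J^{-g}G$ maps $H$ into a bounded subset of $\mathcal R(L^4)$.
- **(G3)** If $x_j\to x$ both weakly in $H$ and strongly in $L^2_{\rm loc}$, then $G(x_j)^*\phi\to G(x)^*\phi$ in $Y$ for all $\phi\in H^g$. Here $G(x)^*:H^g\to Y$ is the transpose.
- **(G4)** $\|G(x)-G(x')\|_{\mathcal R(H^{-g})}\le C|x-x'|$ for all $x,x'\in H$.

Hypotheses (G1) and (G2) are those of [BF19], and (G3) and (G4) follow from their namesakes there. By (G3) and separability, the maps in (G1) and (G2) are Borel.

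Throughout,
$$
s=\frac{1-g}2,\qquad r=\frac2s>4,\qquad
N_I(v)=\sup_{t\in I}|v(t)|+\|v\|_{L^r(I;H^s)}+\|v\|_{L^{8/d}(I;L^4)},
$$
and $b(x,\phi)=(f,\phi)-(x,L\phi)-(B(x,x),\phi)$.

A *solution* is a pair $(v,w)$ on some stochastic basis with the following properties. The process $v$ is adapted and weakly continuous in $H$, and $N_{[0,T]}(v)<\infty$ a.s. for all $T$. For each $\phi\in H^2$, almost surely,
$$
(v(t)-v(0),\phi)=\int_0^t b(v,\phi)\,d\tau+\int_0^t(G(v)^*\phi,dw)_Y,\qquad t\ge0. \tag{3}
$$
In particular, such a pair is a martingale solution in the sense of [BF19].

> **Theorem.** Let $f\in H^{-1}$ and assume (G1)–(G3).
>
> **(a)** For $d=2,3$, equation (1) has a stationary solution $v$ with $\mathbb E\,N_{[0,1]}(v)^p<\infty$ for all $p\ge1$.
>
> **(b)** Let $d=2$ and assume also (G4). For each $x\in H$ there is a pathwise unique solution $v(\cdot\,;x)$ starting at $x$. The operators $P_t\varphi(x)=\mathbb E\,\varphi(v(t;x))$ form a Markov semigroup on the bounded Borel functions on $H$. The law $\mu$ of $v(0)$ in (a) is an invariant probability measure on $H$, and it has moments of all orders.

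### Previous results

Flandoli [F] constructed invariant measures in bounded planar domains, and Flandoli and Gątarek [FG] constructed stationary martingale solutions in bounded domains. Brzeźniak, Motyl and Ondreját [BMO] treated unbounded planar domains with noise that is Hilbert–Schmidt in $H$.

For rough noise on $\mathbb R^d$, the known results are Theorem 3.4 ($d=2$) and Theorem 4.6 ($d=3$) of Brzeźniak and Ferrario [BF19], in the arXiv numbering. The Theorem contains both. The planar solutions of [BF19, Theorem 3.1] have $N_{[0,T]}<\infty$, so their semigroup is ours. I know of no other proof at this generality; see also the recent account of the literature in [BFZ].

The proof in [BF19] starts from the existence and uniqueness theory of [BF17]. It then takes four steps:

1. It proves a sequential weak Feller property, using tightness in an intersection of four function spaces and Jakubowski's nonmetric Skorokhod theorem.
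2. It bounds time averages in probability by a logarithmic energy estimate.
3. It applies the Maslowski–Seidler criterion for invariant measures.
4. For $d=3$, it proves well-posedness of a Leray-regularized equation and repeats steps 1–3 for it. A further compactness argument and martingale representation then remove the regularization.

### What is new

The proof below needs none of these four steps, and it uses no result of [BF17] or [BF19].

On each unit time interval we subtract a stochastic convolution whose damping is chosen *after seeing the noise*, so that the convolution is small almost surely. The energy inequality then has constant coefficients and gives all moments, uniformly in time. With these moments, tightness reduces to Kolmogorov's criterion for real processes. Averaging over time shifts lets a single limit remove the approximation and produce stationarity.

The statement also improves on [BF19] in three ways. All moments are finite. Part (a) does not need (G4). Part (b) needs a Lipschitz bound only with respect to the norm of $H$, rather than that of $H^{-g}$.

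The individual devices have precedents. Subtracting a strongly damped convolution goes back to [CF, F] and is used, with deterministic damping, in [BF19]. Making the rough part small to obtain moments appears, for additive noise on the two-dimensional torus, in [HZ] and [CHT, §3]. Averaging on path space goes back to Itô and Nisio [IN]; see [R] for the Navier–Stokes equations. The identification of the stochastic integral through covariations follows Ondreját [O]. Lemma 6 is a version of the uniqueness estimate of [BF17], with the weight of Schmalfuss [S], and is proved here in full.

## 2. Standard tools

We use Itô calculus in Hilbert spaces, Sobolev embeddings, Rellich's theorem, Prokhorov's theorem, Kolmogorov's tightness criterion and Lévy's characterization. We also use four general facts.

**(T1) Inequalities.** We have $\|u\|_{L^4}\le c\,|u|^{1-d/4}\|u\|_1^{d/4}$ and $\|u\|_s\le|u|^{1-s}\|u\|_1^s$. For $q\in\{2,4\}$, the operator $e^{-tL}$ is a contraction on $L^q$, and
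$$\|J^\sigma e^{-tL}\|_{L^q\to L^q}\le C_\sigma t^{-\sigma/2}\qquad(\sigma\ge0,\ 0<t\le1).$$

**(T2) Fourier cutoffs (M. Riesz).** The Fourier multipliers $\Pi_n$ with symbols $1_{[-n,n]^d}$ are bounded on $L^4$, uniformly in $n$. On each $H^\sigma$ they are orthogonal projections increasing to the identity.

**(T3) Burkholder's inequality** [B]. If $X$ is a Hilbert space or $L^4$, $\Phi$ is progressive and $p\ge2$, then
$$\mathbb E\Big\|\int\Phi\,dw\Big\|_X^p\le C_p\,\mathbb E\Big(\int\|\Phi\|_{\mathcal R(X)}^2\,dt\Big)^{p/2}.$$
Moreover $\|S\Phi\|_{\mathcal R}\le\|S\|\,\|\Phi\|_{\mathcal R}$ for any bounded operator $S$.

**(T4) Yamada–Watanabe** [K, Theorem 1.5 and §2]. Suppose a stochastic equation with paths in a Polish space has a solution from $x$, and pathwise uniqueness holds. Then it has a solution from $x$ on every stochastic basis carrying the noise, and all solutions from $x$ have the same law. The notion of solution may include constraints on the paths.

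Constants $C$ never depend on the parameters $n$, $a$, $\lambda$ introduced below.

## 3. The approximation and its energy estimate

Fix $x\in H$. On $H_n=\Pi_nH$ all Sobolev norms are equivalent, so $L$ is a bounded linear map and $\Pi_nB$ a bounded bilinear map there. Set $v_n(t)=\Pi_nx$ for $t\le0$, and for $t\ge0$ solve in $H_n$
$$
dv_n+[Lv_n+\Pi_nB(v_n,v_n)]\,dt=\Pi_nf\,dt+\Phi\,dw,\qquad \Phi(t)=\Pi_nG\big(v_n(t-\tfrac1n)\big). \tag{4}
$$

Because of the delay, this can be done successively on intervals of length $1/n$. On each of them, $m=\int\Phi\,dw$ is an already known continuous process, and $u=v_n-m$ solves a locally Lipschitz ODE. By (2), $(B(v_n,v_n),u)=-(B(v_n,v_n),m)$. Hence $\frac d{dt}|u|^2$ is at most a finite random multiple of $1+|u|^2$, and there is no blow-up. Thus $v_n$ is global, continuous and adapted.

Fix $I=[a,a+1]$ with $a\ge0$. For integers $\lambda\ge1$ and $t\in I$, put
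$$
z_\lambda(t)=\int_a^tS_\lambda(t-\tau)\Phi(\tau)\,dw(\tau),\qquad S_\lambda(t)=e^{-t(L+\lambda)}.
$$
This continuous $H_n$-valued process solves $dz+(L+\lambda)z\,dt=\Phi\,dw$ with $z(a)=0$.

**Lemma 1.** *Let $\beta=s/4$ and $p>1/\beta$. For $X=H^s$ and for $X=L^4$,*
$$\mathbb E\sup_I\|z_\lambda\|_X^p\le C_p\lambda^{-\beta p}.$$

*Proof.* Stochastic Fubini in $H_n$ gives the factorization formula [DZ, §5.3]
$$
z_\lambda(t)=\frac{\sin\pi\beta}{\pi}\int_a^t(t-\tau)^{\beta-1}S_\lambda(t-\tau)\zeta(\tau)\,d\tau,\qquad
\zeta(t)=\int_a^t(t-\tau)^{-\beta}S_\lambda(t-\tau)\Phi(\tau)\,dw(\tau).
$$
Since $\beta p>1$, Hölder's inequality gives $\sup_I\|z_\lambda\|_X^p\le C_p\int_I\|\zeta\|_X^p$.

By (G1), (G2), (T1), (T2) and the identity $g+s=1-4\beta$,
$$\|S_\lambda(\tau)\Phi\|_{\mathcal R(X)}^2\le C\tau^{4\beta-1}e^{-2\lambda\tau}\qquad(0<\tau\le1).$$
So (T3) gives, for $t\in I$,
$$
\mathbb E\|\zeta(t)\|_X^p\le C_p\Big(\int_0^\infty\tau^{2\beta-1}e^{-2\lambda\tau}\,d\tau\Big)^{p/2}\le C_p\lambda^{-\beta p}.\qquad\square
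$$

**Proposition 2.** *For all $p\ge1$ and $T>0$,*
$$
\sup_{n\ge1}\ \sup_{a\ge0}\ \big\|N_{[a,a+T]}(v_n)\big\|_{L^p(\Omega)}\le C_{p,T}(1+|x|). \tag{5}
$$

*Proof.* Let $\kappa=\min(\nu,\gamma)$ and $\varepsilon=\kappa/(4c)$, with $c$ from (T1). On $I=[a,a+1]$ define the random integer
$$
\Lambda=\min\Big\{\lambda\ge1:\ \sup_I\big(\|z_\lambda\|_s+\|z_\lambda\|_{L^4}\big)\le\varepsilon\Big\}.
$$
Lemma 1 and Markov's inequality give $\mathbb P(\Lambda>\lambda)\le C_q\lambda^{-\beta q}$ for every $q>1/\beta$. Hence every moment of $\Lambda$ is bounded, uniformly in $n$, $a$ and $x$.

Write $v=v_n$. Outside one null set, the function $u=v-z_\lambda$ solves, for all $\lambda$ simultaneously, the ODE
$$
u'+Lu+\Pi_nB(v,v)=\Pi_nf+\lambda z_\lambda,\qquad u(a)=v(a).
$$
We may therefore take $\lambda=\Lambda$ path by path, although $\Lambda$ is not adapted. Put $z=z_\Lambda$. By (2) and (T1),
$$
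|(B(v,v),u)|=|(B(v,z),u)|\le\big(c\|u\|_1+\varepsilon\big)\,\varepsilon\,\|u\|_1 .
$$
Pairing the ODE with $u$ gives
$$
\frac12\frac d{dt}|u|^2+\kappa\|u\|_1^2\le\frac\kappa4\|u\|_1^2+\big(\varepsilon^2+\|f\|_{-1}+\varepsilon\Lambda\big)\|u\|_1 .
$$
By Young's inequality,
$$
\frac d{dt}|u|^2+\kappa\|u\|_1^2\le C\Lambda^2. \tag{6}
$$

Since $\|u\|_1\ge|u|$ and $|z|\le\varepsilon$, inequality (6) implies
$$
|v(a+1)|\le e^{-\kappa/2}|v(a)|+C\Lambda. \tag{7}
$$
It also bounds $\sup_I|u|$ and $\|u\|_{L^2(I;H^1)}$ by $C(|v(a)|+\Lambda)$. Together with the interpolation inequalities in (T1) and $N_I(z)\le3\varepsilon$, this yields
$$
N_I(v)\le C\big(|v(a)|+\Lambda\big). \tag{8}
$$

Take $L^p(\Omega)$ norms in (7) and iterate over $a=0,1,2,\dots$. This gives $\||v(a)|\|_{L^p(\Omega)}\le|x|+C_p$ at integer times. Now (5) follows from (8), by covering $[a,a+T]$ with at most $T+2$ unit intervals with integer endpoints. $\square$

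## 4. Passage to the limit

### The path space

Apply Gram–Schmidt in $H$ to a dense sequence of $H^3$. This gives an orthonormal basis $(e_k)$ of $H$ whose span is a dense subspace of $H^3$. Let $(y_j)$ be an orthonormal basis of $Y$.

We record a pair $(v,w)$ through its real coordinates $(v,e_k)$ and $w^j=(w,y_j)_Y$. It becomes a point of the Polish space $\mathcal X$, a countable product of copies of $C(\mathbb R_+;\mathbb R)$ with the locally uniform topology. The shifts
$$\Theta_a(v,w)=\big(v(a+\cdot),\,w(a+\cdot)-w(a)\big)$$
are jointly continuous in $(a,v,w)$ and satisfy $\Theta_t\Theta_a=\Theta_{t+a}$.

For a point of $\mathcal X$, set $N_I(v)=\infty$ unless the coordinates of $v(t)$ define an element of $H$ for every $t\in I$. On bounded subsets of $H$, convergence of coordinates is weak convergence. This has two consequences. A path with $N_I(v)<\infty$ is weakly continuous on $I$. Also, $N_I$ is lower semicontinuous on $\mathcal X$, by weak lower semicontinuity of the norms and Fatou's lemma.

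For $\phi\in H^3$, Sobolev embedding shows that $\nabla\phi$ is continuous and vanishes at infinity. So $b(\xi,\phi)$ is defined for all $\xi\in H$, and
$$
|b(\xi,\phi)|\le C(1+|\xi|^2)\|\phi\|_3,\qquad |G(\xi)^*\phi|_Y\le C\|\phi\|_3. \tag{9}
$$

Call $(\phi,y)$ a *test pair* if $\phi$ and $y$ are finite rational combinations of the $e_k$ and of the $y_j$, respectively. For a test pair, define functions on $\mathcal X$ by
$$
M_t=(v(t)-v(0),\phi)-\int_0^tb(v,\phi)\,d\tau+(w(t),y)_Y,\qquad
A_t=\int_0^t|G(v)^*\phi+y|_Y^2\,d\tau
$$
if $N_{[0,t]}(v)<\infty$, and by zero otherwise.

**Lemma 3.** *For $t\le T$, the functions $M_t$ and $A_t$ are continuous on each closed set $K_R=\{N_{[0,T]}\le R\}\subset\mathcal X$.*

*Proof.* Only the time integrals need attention. Let $\Psi(\xi)$ be either $b(\xi,\phi)$ or $|G(\xi)^*\phi+y|_Y^2$. By (9), $\Psi$ is bounded on bounded subsets of $H$. It is also sequentially weakly continuous on $H^s$. Indeed, weak convergence in $H^s$ implies convergence in $L^2_{\rm loc}$ by Rellich's theorem. This suffices for the first choice because $\nabla\phi$ vanishes at infinity, and for the second by (G3).

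Let $(v_j,w_j)\to(v,w)$ in $K_R$. For every $\ell>0$ and $\tau\le T$, it follows that
$$1_{\{\|v_j(\tau)\|_s\le\ell\}}\,|\Psi(v_j(\tau))-\Psi(v(\tau))|\to0.$$
The set of $\tau\le T$ with $\|v_j(\tau)\|_s>\ell$ has measure at most $(R/\ell)^r$. By dominated convergence,
$$\limsup_j\int_0^T|\Psi(v_j)-\Psi(v)|\,d\tau\le C_R\,\ell^{-r}.$$
Let $\ell\to\infty$. $\square$

**Lemma 4.** *A probability measure $Q$ on $\mathcal X$ is the law of a solution if and only if both of the following hold:*

1. *$Q$-a.s., $w(0)=0$ and $N_{[0,T]}(v)<\infty$ for all $T$.*
2. *For every test pair, $M$ and $M^2-A$ are $Q$-martingales in the coordinate filtration.*

*Proof.* For a solution, $M_t=\int_0^t(G(v)^*\phi+y,dw)_Y$ has a bounded integrand. This proves necessity.

Conversely, use the usual augmentation of the coordinate filtration. Taking $\phi=0$, polarization and Lévy's theorem show that $w$ is a cylindrical Wiener process. Let $M^\phi$ correspond to $y=0$. Polarization gives
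$$\langle M^\phi,w^j\rangle_t=\int_0^t(G(v)^*\phi,y_j)_Y\,d\tau.$$
Put $U_t=\int_0^t(G(v)^*\phi,dw)_Y$. Then $\langle M^\phi\rangle_t$, $\langle M^\phi,U\rangle_t$ and $\langle U\rangle_t$ all equal $\int_0^t|G(v)^*\phi|_Y^2\,d\tau$. So $\langle M^\phi-U\rangle=0$, which is (3). It extends to all $\phi\in H^2$ by density, using (2), (G1) and $v\in L^2_{\rm loc}(\mathbb R_+;L^4)$. $\square$

Let $Q_{n,a}$ be the law of $\Theta_a(v_n,w)$ on $\mathcal X$.

**Proposition 5.** *Let $\pi_n$ be any probability measures on $\mathbb R_+$, and put $Q_n=\int Q_{n,a}\,\pi_n(da)$. Then $(Q_n)$ is tight. Every weak limit point $Q$ is the law of a solution, and*
$$\|N_{[0,T]}\|_{L^p(Q)}\le C_{p,T}(1+|x|). \tag{10}$$

*Proof.* In this proof, constants may depend on $x$, $T$ and the test functions. Testing (4) with $\phi\in H^3$ gives
$$
d(v_n,\phi)=b(v_n,\Pi_n\phi)\,dt+\big(G(v_n(t-\tfrac1n))^*\Pi_n\phi,\,dw\big)_Y. \tag{11}
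$$

*Tightness.* By (5), (9) and (11),
$$\mathbb E\,|(v_n(t)-v_n(t'),e_k)|^4\le C_k|t-t'|^2\qquad(|t-t'|\le1).$$
The values $v_n(a)$ are bounded in $L^2(\Omega;H)$, and the $w^j$ are Brownian motions. By Kolmogorov's criterion, each coordinate is tight under $(Q_n)$. Since $\mathcal X$ is a countable product, $(Q_n)$ is tight.

Let $Q_n\to Q$ along a subsequence. Lower semicontinuity and (5) give (10), and condition 1 of Lemma 4 follows.

To check condition 2, fix a test pair and $0\le t<T$. Let $h$ be a bounded continuous function of the path up to time $t$. We must show that $\mathbb E_QF=0$, where
$$F=h\cdot(Z_T-Z_t),\qquad Z=M\ \text{ or }\ Z=M^2-A.$$
By (5) and (9), $\sup_n\mathbb E_{Q_n}F^2<\infty$.

*The means $\mathbb E_{Q_n}F$ converge to $\mathbb E_QF$.* By Lemma 3 and Tietze's theorem, $F$ agrees on $K_R$ with a continuous function on $\mathcal X$. The complement of $K_R$ has mass at most $C/R$ under $Q$ and under every $Q_n$. So the law of $F$ under $Q_n$ converges to its law under $Q$. The second-moment bound then gives convergence of the means.

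*The means $\mathbb E_{Q_n}F$ converge to $0$.* Evaluate $M$ and $A$ at $\Theta_a(v_n,w)$. Compare them with the martingale
$$
\widetilde M_\theta=\int_a^{a+\theta}\big(G(v_n(\tau-\tfrac1n))^*\Pi_n\phi+y,\,dw(\tau)\big)_Y
$$
and its quadratic variation $\widetilde A$. Let $\delta_n=\|\phi-\Pi_n\phi\|_3$, which tends to $0$. By (9) and (11), on $[0,T]$,
$$
|M-\widetilde M|\le C\delta_n\big(1+N_{[a,a+T]}(v_n)^2\big),\qquad |A-\widetilde A|\le C\big(\delta_n+\tfrac1n\big).
$$
For the second bound, note that the delay only shifts the interval of integration of a bounded function by $1/n$.

If $(M,A)$ is replaced by $(\widetilde M,\widetilde A)$, then $F$ has mean zero. Hence (5) gives $\sup_a|\mathbb E_{Q_{n,a}}F|\le C(\delta_n+1/n)\to0$. $\square$

### Proof of part (a)

Take $x=0$, and let $\pi_n$ be the uniform distribution on $[0,n]$. For every bounded continuous $h$ on $\mathcal X$ and every $t\ge0$,
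$$
\big|\mathbb E_{Q_n}(h\circ\Theta_t-h)\big|
=\frac1n\Big|\int_t^{n+t}\mathbb E_{Q_{n,a}}h\,da-\int_0^n\mathbb E_{Q_{n,a}}h\,da\Big|
\le\frac{2t\,\|h\|_\infty}n .
$$
So any limit point $Q$ given by Proposition 5 is invariant under all the shifts $\Theta_t$. The coordinates $(\cdot,e_k)$ generate the Borel $\sigma$-field of $H$. Therefore $Q$ is the law of a solution that is stationary as an $H$-valued process. Its moments are finite by (10). $\square$

## 5. Dimension two

Assume now that $d=2$ and that (G4) holds.

**Lemma 6.** *Let $v,v'$ be solutions on the same basis and with the same noise, starting at $x,x'\in H$. Put $V=v-v'$ and $\rho=1+\|v\|_s+\|v'\|_s$. There is a constant $C_*>0$, independent of the solutions, such that*
$$
\mathbb E\big[\eta(t)\|V(t)\|_{-g}^2\big]\le\|x-x'\|_{-g}^2,\qquad\text{where }\ \eta(t)=\exp\Big(-C_*\int_0^t\rho^r\,d\tau\Big)>0.
$$

*Proof.* In the plane, $H^s\subset L^{2/(1-s)}$ and $H^g\subset L^{1/s}$. Hölder's inequality therefore gives $\|B(u,u')\|_{-1-g}\le C\|u\|_s\|u'\|_s$. Put $D=B(V,v)+B(v',V)$ and $\Gamma=G(v)-G(v')$. With (G4) we obtain
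$$\|D\|_{-1-g}+\|\Gamma\|_{\mathcal R(H^{-g})}\le C\rho\|V\|_s .$$

By (3), $V_n=\Pi_nV$ satisfies $dV_n+(LV_n+\Pi_nD)\,dt=\Pi_n\Gamma\,dw$ in $H_n$. Itô's formula and Young's inequality give
$$
d\|V_n\|_{-g}^2+\kappa\|V_n\|_{1-g}^2\,dt\le C_1\rho^2\|V\|_s^2\,dt+2(V_n,\Gamma\,dw)_{H^{-g}} .
$$
By interpolation, $\|V\|_s\le\|V\|_{-g}^s\|V\|_{1-g}^{1-s}$. By Young's inequality again, we can choose $C_*$ so that
$$
C_1\rho^2\|V\|_s^2\le\kappa\|V\|_{1-g}^2+C_*\rho^r\|V\|_{-g}^2, \tag{12}
$$
where the right side is allowed to be infinite.

Since $r>4$ and $\rho\ge1$, we have $\int_0^t\eta\rho^4\le\int_0^t\eta\rho^r\le1/C_*$. Also $\|V\|_s\le\rho$, and $\Gamma$ is bounded by (G1). So the stochastic integral weighted by $\eta$ has bounded quadratic variation, and hence mean zero. The product rule yields
$$
\mathbb E\,\eta(t)\|V_n(t)\|_{-g}^2+\mathbb E\int_0^t\eta\big(\kappa\|V_n\|_{1-g}^2+C_*\rho^r\|V_n\|_{-g}^2\big)\,d\tau
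\le\|x-x'\|_{-g}^2+C_1\,\mathbb E\int_0^t\eta\rho^2\|V\|_s^2\,d\tau,
$$
and the right side is finite. Let $n\to\infty$ by monotone convergence. By (12), the integral on the left then dominates the one on the right, and the claim follows. $\square$

### Proof of part (b)

*Well-posedness.* Proposition 5 with $\pi_n$ the unit mass at $0$ gives a solution from each $x\in H$. Lemma 6 gives pathwise uniqueness. By (T4), the solutions $v(\cdot\,;x)$ exist on one basis with one noise, and they are unique in law. In particular they satisfy (10).

*Measurability.* Let $x_j\to x$ in $H$, and let $\eta_j$ be the weight of Lemma 6 for the solutions from $x_j$ and $x$. By (10), the variables $1/\eta_j(t)$ are bounded in probability. So $v(t;x_j)\to v(t;x)$ in probability in $H^{-g}$. Hence $P_t\varphi$ is continuous on $H$ whenever $\varphi$ is a bounded continuous function of finitely many coordinates. By the monotone class theorem, $P_t\varphi$ is Borel for every bounded Borel $\varphi$.

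*Invariance.* Let $Q$ be the law of any solution, with initial law $\mu_0$. Let $Q^x$ be its regular conditional law given $v(0)=x$. By path continuity, condition 2 of Lemma 4 reduces to countably many identities $\mathbb E_Q[h\,(Z_T-Z_t)]=0$, with $t<T$ rational and $h$ in a countable determining class. These identities remain true when $h$ is multiplied by a bounded Borel function of $v(0)$. They therefore hold under $Q^x$ for $\mu_0$-a.e. $x$, as does condition 1.

For such $x$, Lemma 4 and uniqueness in law show that $v$ has the law of $v(\cdot\,;x)$ under $Q^x$. Thus
$$
\mathbb E_Q\,\varphi(v(t))=\int_HP_t\varphi\,d\mu_0. \tag{13}
$$
Applied to the shifted solution $\Theta_a(v(\cdot\,;x),w)$, identity (13) gives $P_{a+t}=P_aP_t$. Applied to the stationary solution of part (a), it gives
$$\int_H\varphi\,d\mu=\int_HP_t\varphi\,d\mu$$
for every bounded Borel $\varphi$ and every $t\ge0$. The moments of $\mu$ are finite by part (a). $\square$
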